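\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb{CP}^2}
\newcommand{\hol}{\mathcal O}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{corK}{Corollary \ref{K3}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Anticanonical divisors and smooth structures]{On the smooth structure of
self--dual four--manifolds whose twistor space has an anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact simply connected self--dual four--manifold of positive
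type, with twistor space $Z$. We show that $M$ is diffeomorphic to $n\PP$ if
$|-K_Z|$ has a normal member. The same holds for two classes of non--normal
members, one of which comes from non--real surfaces of degree two. Nothing is
assumed about fundamental divisors or the algebraic dimension. The proof
constructs from the divisor a branched double cover of $M$ which is a rational
symplectic four--manifold with anti--symplectic covering involution.
\end{abstract}
\maketitle

\section{Introduction}

The twistor space $Z$ of a self--dual four--manifold $M$ is a complex
three--manifold which encodes the conformal structure \cite{AHS}. It comes with
a submersion $\pi:Z\to M$ whose fibres $F_p$, the \emph{real twistor lines}, are
smooth rational curves with normal bundle $\hol(1)^2$. A free anti--holomorphic
involution $\sigma$ preserves each of them. Objects invariant under $\sigma$ are
called \emph{real}, and we write $\bar S=\sigma(S)$. The \emph{degree} of a
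divisor is its intersection number with $F_p$.

We assume that $M$ is compact, simply connected and of positive type, that is,
conformal to a metric of positive scalar curvature. This includes all Moishezon
twistor spaces \cite{Cam}, \cite{Po}. The intersection form is then definite, so
$M$ is homeomorphic to $n\PP$ by the theorems of Donaldson and Freedman (see
\cite{LeB}). It is an old question whether $M$ is \emph{diffeomorphic} to $n\PP$.

The best answer known to us is due to H.~Pedersen and Y.S.~Poon \cite{PP}. They
proved that it is, provided $Z$ contains a real divisor of degree two, that is,
a real member of the fundamental system $|-\frac12K_Z|$. For $n\le4$ such a
divisor exists by Riemann--Roch and Hitchin's vanishing theorem. B.~Kreu{\ss}ler
\cite{Kr} used it to compute the algebraic dimension for $n=4$, and work on
larger $n$, such as \cite{Hon}, \cite{HK}, also starts from a fundamental
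divisor. But $\chi(K_Z^{-1/2})=10-2n$, so for $n\ge5$ its existence is an extra
hypothesis. This leaves the following

\begin{problem}
Determine the smooth structure of $M$ without using a fundamental divisor.
\end{problem}

A real irreducible fundamental divisor is a rational surface, and modulo
$\sigma$ it maps to $M$ with degree one. So $M$ can be read off from it. The
next real linear system is $|-K_Z|$. Its smooth members are K3 surfaces which
cover $M$ four times, and a different method is needed. Our main result is:

\begin{thmmain}
$M$ is diffeomorphic to $n\PP$ in each of the following cases:
\begin{enumerate}
\item $|-K_Z|$ has a normal member;
\item $|-K_Z|$ has a real member which contains no real twistor line and whose
components are Moishezon;
\item $Z$ contains a surface of degree two which has at most rational double
points and contains no real twistor line.
\end{enumerate}
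\end{thmmain}

\begin{corK}
If an irreducible reduced member of $|-K_Z|$ is bimeromorphic to a K3 surface,
then $M$ is diffeomorphic to $n\PP$ and $n\le 9$.
\end{corK}

This is a partial solution of the Problem. It does not treat every anticanonical
divisor (see Remark \ref{open}), and the question stays open for spaces without
one, even if they are Moishezon.

The idea is the following. A real anticanonical divisor is a field of quadratic
forms on a rank three bundle of two--forms over $M$. The eigenvector of the
largest eigenvalue, suitably normalized, is a closed two--form defined up to
sign. It has a singularity where the two largest eigenvalues meet, but becomes
smooth and symplectic on the double cover $Y$ branched there. The locus where
the two smallest eigenvalues meet lifts to a symplectic cycle dual to $2c_1(Y)$.
This forces $Y$ to be rational. Theorems of Kharlamov--Shevchishin \cite{KS} and
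Finashin \cite{Fin} then identify the quotient $M$.

The model is the classical diffeomorphism $\PP/\mathrm{conj}\cong S^4$ of Arnold,
Kuiper and Massey (see \cite{Kui}). Obtaining closed forms from residues on
twistor lines goes back to Penrose; compare Pontecorvo's description of K\"ahler
forms by divisors of degree two \cite{Pon}. In case (iii) our forms are close
relatives of the symplectic forms of bihermitian geometry \cite{AGG}. The branch
loci of quadrics over $S^4$ were studied in \cite{SV}.

Section \ref{prelim} lists the results we quote. Section \ref{structure}
describes real anticanonical divisors and locates their singularities. Section
\ref{smooth} constructs $Y$ outside finitely many points of $M$, and Section
\ref{singular} extends it over these points. The theorems are proved in Section
\ref{concl}.

\section{Preliminaries}\label{prelim}

\subsubsection*{Twistor lines}
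We refer to \cite{AHS}. Each $z\in F_p$ is a complex structure on $T_pM$, for
which $d\pi_z$ is complex linear. We orient $M$ by these complex structures, so
that its intersection form is negative definite. The map $\pi$ is real analytic.

Fix a metric in the conformal class, and let $\Lambda$ be the bundle of
two--forms which are self--dual for this orientation. It is an oriented
Euclidean bundle of rank three, and $Z$ is its sphere bundle. For orthonormal
$u,v\in\Lambda_p$, the $(2,0)$--forms of $z=u\times v$ are the multiples of
$u+iv$. This identifies $F_p$ with the conic of null lines in
$\Lambda_p\otimes\C$, and $\sigma$ with complex conjugation. The determinant of
the conormal bundle of $F_p$ is the tautological bundle of the conic.

Conversely, a threefold with a free anti--holomorphic involution is a twistor
space near any real rational curve with normal bundle $\hol(1)^2$ \cite{Pen},
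\cite{AHS}. By Kodaira's stability theorem, the twistor lines and the conformal
structure vary smoothly under small real deformations of the threefold.

\subsubsection*{Divisors}
We refer to \cite[Section 2]{Kr}. Non--zero effective divisors have positive
degree, real divisors have even degree, and $\deg(-K_Z)=4$. If $S$ has degree
two, then $S+\bar S\in|-K_Z|$. Hitchin's theorem \cite{Hit} gives
$H^1(\hol_Z(-D))=0$ for $\deg D\ge2$. So effective divisors of degree at least
two are connected.

\begin{lemma}\label{components}
A real divisor $D\in|-K_Z|$ without real twistor lines is reduced, and $\sigma$
acts transitively on its components.
\end{lemma}

\begin{proof}
A real divisor of degree two contains a real twistor line. Otherwise it would be
an unramified double cover of $M$, hence disconnected. So for any component $S$
of $D$, the reduced real divisor $S\cup\bar S$ has degree four and equals $D$.
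\end{proof}

\subsubsection*{Symplectic four--manifolds}
By a \emph{branched double cover} we mean one given locally by
$\{(y,\xi):\xi^2=\delta(y)\}$, where $\delta$ is a smooth complex function with
regular value $0$. On overlaps, $\xi$ changes to $a\xi$ or $a\bar\xi$, with $a$ a
smooth nowhere vanishing function of $y$. The base is then the quotient by the
involution $\tau:\xi\mapsto-\xi$, with its usual smooth structure.

\begin{thm}[Liu \cite{Liu}, Ohta--Ono \cite{OO}]\label{LOO}
A closed connected symplectic four--manifold with $c_1\cdot[\omega]>0$ is
rational or ruled, that is, a blow--up of $\PP$ or of a sphere bundle over a
surface.
\end{thm}

\begin{thm}[Kharlamov--Shevchishin \cite{KS}]\label{KSthm}
A rational symplectic four--manifold with an anti--symplectic involution is
equivariantly diffeomorphic to a complex rational surface with an
anti--holomorphic involution.
\end{thm}

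\begin{thm}[Finashin \cite{Fin}]\label{Finthm}
The quotient of a complex rational surface by an anti--holomorphic involution
with fixed points is diffeomorphic to $m\overline{\PP}$ for some $m\ge0$.
\end{thm}

The article \cite{KS} is a condensed account. We use it only to pass from
Theorem \ref{sympl} to Theorem \ref{main}.

\section{The structure of anticanonical divisors}\label{structure}

Let $D\in|-K_Z|$ be real and reduced. Choose a defining section $s$ such that the
meromorphic three--form $\Psi=1/s$ satisfies $\sigma^*\Psi=\bar\Psi$. Let $R$ be
the Poincar\'e residue of $\Psi$. It is a holomorphic symplectic form on the
smooth part of $D$, and $\sigma^*R=\bar R$.

On the null cone in $\Lambda_p\otimes\C$ define a one--form $\kappa$ by
$\theta\times d\theta=-\kappa\,\theta$. It is homogeneous of degree one and kills
the radial direction. Along a curve $\theta=u+iv(t)$ with $u,v$ orthonormal and
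$v'=u\times v$, we have $\kappa=dt$. So $\kappa\otimes\theta$ is a nowhere
vanishing section of $K_Z|_{F_p}$, homogeneous of degree two, and
\[
\Psi|_{F_p}=\frac{\kappa\otimes\theta}{\phi_p(\theta,\theta)}
\]
for a unique trace--free symmetric form $\phi_p$ on $\Lambda_p$. It is real by
the choice of $s$, and it vanishes exactly when $F_p\subset D$.

Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\phi$, with
orthonormal eigenvectors $e_1,e_2,e_3$. Put
\[
\Sigma_+=\{\lambda_1=\lambda_2\},\qquad \Sigma_-=\{\lambda_2=\lambda_3\}.
\]
These closed sets meet in the zeros of $\phi$. Replacing $s$ by $-s$ interchanges
them. Where $\phi\ne0$ we set
\[
\mu=\lambda_1-\lambda_3,\quad
\alpha=\sqrt{\frac{\lambda_1-\lambda_2}{\mu}},\quad
\beta=\sqrt{\frac{\lambda_2-\lambda_3}{\mu}},\quad
\omega_+=\frac{e_1}{\alpha\mu},\quad \omega_-=\frac{e_3}{\beta\mu}.
\]
Up to sign, $\omega_\pm$ is a smooth non--degenerate two--form on
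$M\setminus\Sigma_\pm$.

\begin{lemma}\label{residue}
If $\phi_p\neq0$, then $D\cap F_p$ consists of the points
$\pm\alpha e_1\pm\beta e_3$, counted with multiplicity. If they are distinct, then
at $z=\alpha e_1+\beta e_3$, identifying $T_zD$ with $T_pM$, we have
\begin{equation}\label{res}
-2R_z=\frac{e_1\times e_3}{\alpha\beta\mu}+i(\omega_+-\omega_-).
\end{equation}
\end{lemma}

\begin{proof}
Put $u=e_1\times e_3=\pm e_2$ and $v=\beta e_1-\alpha e_3$. Then $u\times v=z$ and
\[
\phi(u+iv,u+iv)=\lambda_2-\beta^2\lambda_1-\alpha^2\lambda_3=0.
\]
Changing the signs of $e_1$ and $e_3$ gives all four points if the eigenvalues
are distinct. The general case follows by continuity in $\phi_p$.

At a simple intersection point, $R_z$ is the residue of the vector valued
one--form $\Psi|_{F_p}$. Along $\theta(t)=u+i(v\cos t+z\sin t)$ we have
$\kappa=dt$, and the derivative of $\phi(\theta,\theta)$ at $t=0$ is
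$-2\phi(v,z)=-2\alpha\beta\mu$. Hence $R_z=-(u+iv)/(2\alpha\beta\mu)$.
\end{proof}

Let $x$ be a double point of $D\cap F_p$, where $\phi_p\ne0$. Near $x$ write
$\Psi=\Omega/f$ with a holomorphic volume form $\Omega$. Use coordinates
$(y,\zeta)$, where $y\in M$ and $\zeta$ is holomorphic on the fibres. For small
$t$, Weierstrass preparation in $\zeta$ gives
\begin{equation}\label{weier}
f-t=h\cdot(\xi^2-\delta),\qquad \xi=\zeta-c,
\end{equation}
where $c$ and $\delta$ are smooth functions of $(y,t)$ and $h$ has no zeros. Put
$D_t=\{f=t\}$.

\begin{lemma}\label{double}
Where $D_t$ is smooth, $\pi:D_t\to M$ is a branched double cover. At a
ramification point $z$, the differential $d\delta$ is a non--zero $(1,0)$--form
for the complex structure $z$.
\end{lemma}

\begin{proof}
At such a point $\xi=\delta=0$, so $df=-h\,\pi^*d\delta$. If $\zeta'$ is another
fibre coordinate, then $\xi'=a\xi$ on $D_t$. Here $a$ is the divided difference
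of $\zeta'$ at the two roots, namely
$a=\frac1{2\pi i}\oint\zeta'\,d\zeta/(\xi^2-\delta)$. It is smooth in $y$ and
has no zeros.
\end{proof}

\begin{cor}\label{closed}
The forms $\omega_+$ and $\omega_-$ are closed.
\end{cor}

\begin{proof}
Off $\Sigma_+\cup\Sigma_-$, each of the four sheets of $D$ gives a closed form
$R_z$ on $M$. By \eqref{res}, $\omega_\pm$ are constant linear combinations of
their imaginary parts. The set $\Sigma_+\cup\Sigma_-$ is nowhere dense. Indeed,
by Lemma \ref{double} it is a surface outside the nowhere dense closed set
$\{\phi=0\}\cup\pi(\operatorname{Sing}D)$.
\end{proof}

Let $N\subset D$ be the set of points which are neither smooth nor rational
double points. Let $\tilde D$ be the minimal resolution of the normalization of
$D$. By adjunction, $R$ lifts to a meromorphic form on $\tilde D$ without zeros.
Its polar divisor $P\in|-K_{\tilde D}|$ has image $N$.

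\begin{lemma}\label{lines}
Suppose that $F_p\subset D$ and that the singular points of $D$ on $F_p$ are
isolated singularities. Then $F_p\cap N=\emptyset$, and $F_p$ contains either no
singular point or one conjugate pair. The preimage of $F_p$ in $\tilde D$ is a
chain of $(-2)$--curves, and $p$ is an isolated zero of $\phi$.
\end{lemma}

\begin{proof}
The derivative of $s$ along $F_p$ is a non--zero real section of $\hol(3)^2$. Its
zero divisor has even degree at most three. So it is empty or a pair of conjugate
simple points. At such a point we can choose coordinates with
\begin{equation}\label{normalform}
F_p=\{z_2=z_3=0\},\qquad f=z_1z_2+g\,z_3^2
\end{equation}
for some holomorphic function $g$. The singularity is isolated and the Hessian
has rank at least two, so it is of type $A_k$. The direction of $F_p$ is a smooth
point of the projectivized tangent cone. Hence the strict transform of $F_p$
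meets the $A_k$--chain transversally in one point of an end component. Since
$K_{\tilde D}$ is trivial near it, the strict transform is itself a
$(-2)$--curve.

The whole preimage is thus a chain of $(-2)$--curves. It is contractible, so a
small neighbourhood contains no other compact curve. In particular no nearby
twistor line lies in $D$.
\end{proof}

Every singular point of $D$ lies over $\Sigma_+\cup\Sigma_-$. Our construction
will tolerate arbitrary singularities over one of these two sets.

\begin{defi}
$D$ is \emph{one--sided} if $\pi(N)$ is disjoint from $\Sigma_+$ or from
$\Sigma_-$. In this case we choose the sign of $s$ so that
$\pi(N)\cap\Sigma_+=\emptyset$.
\end{defi}

\begin{prop}\label{onesided}
$D$ is one--sided in each of the following cases:
\begin{enumerate}
\item $D$ is normal;
\item $D$ contains no real twistor line and its components are Moishezon;
\item $D=S+\bar S$, where $S$ has at most rational double points and contains no
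real twistor line.
\end{enumerate}
\end{prop}

\begin{proof}
In all cases $\phi\neq0$ on $\pi(N)$; in case (i) this is Lemma \ref{lines}. So
$P=P_++P_-$, with disjoint real divisors $P_\pm$ lying over $\Sigma_\pm$. Assume
that both are non--zero.

(i) The finite set $N$ contains two conjugate pairs, so $P$ has at least four
connected components. But it has at most two (cf.\ \cite{Um}). To see this, note
that $\tilde D$ is connected and has Kodaira dimension $-\infty$. So it is
rational, ruled or of class VII \cite{BHPV}. In the first and last case
$h^1(\hol_{\tilde D})\le1$, and $\hol(-P)=K_{\tilde D}$ gives $h^0(\hol_P)\le2$.
In the ruled case, each connected component $P'$ of $P$ has trivial dualizing
sheaf. Hence $h^1(\hol_{P'})\ne0$, and $P'$ does not lie in a fibre. But $P$ has
degree two on the fibres.

(ii) Let $X$ be a connected component of $\tilde D$. It is projective, and by
Lemma \ref{components} it meets both $P_+$ and $P_-$. We pull $\omega_\pm$ back to
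$X$, fixing their signs at $z$ by $z=\alpha e_1+\beta e_3$. Then $\omega_\pm$ is
smooth and closed over $M\setminus\Sigma_\pm$. By \eqref{res} we have
$\omega_+-\omega_-=-2\im R$ on a dense set. As $\Sigma_+\cap\Sigma_-=\emptyset$,
this identity extends $\omega_\pm$ to a smooth closed form on $X\setminus P_\pm$.

Choose a smooth real function $\chi$ equal to $1$ near $P_+$ and to $0$ near
$P_-$. Then $d\chi\wedge R$ is a smooth closed $(2,1)$--form on $X$, and
\[
-2\im(d\chi\wedge R)=d\bigl((\chi-1)\omega_+-\chi\omega_-\bigr)
\]
is exact. So its class is real and of type $(2,1)$, hence zero. By Hodge theory
$\bar\partial\chi\wedge R=\bar\partial\psi$ for a smooth $(2,0)$--form $\psi$.
Since $1/R$ is a holomorphic section vanishing on $P$, the function
$\chi-\psi/R$ is holomorphic on $X$. It equals $1$ on $P_+$ and $0$ on $P_-$,
which is impossible.

(iii) On the conic $F_p$, the surface $S$ is cut out by a linear form
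$\langle a,\theta\rangle$ with $0\ne a\in\Lambda_p\otimes\C$. Therefore
$\phi(\theta,\theta)=\rho\,\langle a,\theta\rangle\langle\bar a,\theta\rangle$
with $\rho\in\R\setminus\{0\}$. The sign of $\rho$ does not depend on the choice of
$a$, so it is constant on $M$. We may take it positive. If $F_p$ meets
$N=S\cap\bar S$, then $S\cap F_p$ is a conjugate pair and we can choose $a$ real.
Then $\phi_p$ is the trace--free part of $\rho\,a\otimes a$, so
$\lambda_1>\lambda_2$. Thus $P_+=0$.
\end{proof}

\begin{lemma}\label{infinite}
If $D$ is one--sided, both $\Sigma_+$ and $\Sigma_-$ are infinite.
\end{lemma}

\begin{proof}
Suppose that $\Sigma_+$ is finite. Its complement is simply connected, so $e_1$
can be chosen globally there. The function $\langle z,e_1\rangle=\pm\alpha$ has no
zeros on $D\setminus\pi^{-1}(\Sigma_+)$ and takes both signs. So this set is
disconnected.

On the other hand, $D$ is connected. We have removed finitely many points, and
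finitely many lines along which $D$ is normal. A two--dimensional hypersurface
germ stays connected when a point is removed, and a normal germ stays connected
when a curve is removed. This is a contradiction. The proof for $\Sigma_-$ is the
same.
\end{proof}

\section{The smooth case}\label{smooth}

In this section we work over open sets on which $\phi$ has no zeros and $D$ is
smooth over $\Sigma_+$. All arguments are local, so they also apply to
non--compact twistor spaces.

\begin{defi}
An \emph{admissible cover} of an open set $U$ consists of
\begin{itemize}
\item a branched double cover $Y\to U$, with involution $\tau$;
\item a symplectic form $\omega$ on $Y$ with $\tau^*\omega=-\omega$;
\item a compatible almost complex structure $I$, with canonical bundle $K_I$, and
a smooth section $\eta$ of $K_I^{-2}$ whose zero set $\Gamma$ is positive.
\end{itemize}
Here \emph{positive} means the following. Outside a discrete set, near which it
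is real analytic, $\Gamma$ is a symplectic surface around which $\eta$ has
positive winding number. We ask for no equivariance of $I$ and $\eta$.
\end{defi}

\begin{rem}\label{planes}
Let $\Pi$ be a field of two--planes of two--forms which contains $\omega$ and is
positive definite for the wedge product. For any compatible $I$, the line
$\Pi\cap\omega^\perp$ has non--zero projection to $\re K_I$, because the primitive
$(1,1)$--forms are negative definite. This gives a real line $\R\theta\subset K_I$.
So $\Pi$ determines a nowhere vanishing section $\eta$ of $K_I^{-2}$ up to a
positive factor, by the rule $\eta(\theta^2)>0$. The choices of $I$ and of this
factor are contractible. They can be made smoothly in parameters and extended from
closed subsets.
\end{rem}

The next lemma is the key point. We use the notation of \eqref{weier}. Let $R_t$
be the residue of $\Omega/(f-t)$, and put $\Xi_t=\tau^*R_t-R_t$ on the smooth part
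of $D_t$.

\begin{lemma}\label{local}
The form $\Xi_t$ is closed, and $\tau^*\Xi_t=-\Xi_t$. In a small neighbourhood of
$x$ and for all small $t$, its real and imaginary parts span a positive definite
plane at every smooth point of $D_t$.
\end{lemma}

\begin{proof}
The first assertion is clear. The form $\Theta=\iota_{\partial_\zeta}\Omega/h$ is
horizontal, so we can regard $\Theta(y,\xi)$ as a non--zero null vector in
$\Lambda_y\otimes\C$. For $\xi\ne0$ we have $R_t=\Theta/2\xi$, and thus
\[
\Xi_t=-\frac{\Theta(y,\xi)+\Theta(y,-\xi)}{2\xi}.
\]
The numerator is close to the null vector $2\Theta(x)$. So its real and imaginary
parts are linearly independent in $\Lambda_y$. This proves the claim off the
ramification locus.

At a ramification point write $TD_t=V\oplus W$, where $\tau$ acts by $-1$ on $V$
and by $+1$ on $W$. Then $V$ is the tangent space of the twistor line, which is a
complex line. Let $a\in\C^*$. The form $\im(aR_t)$ is symplectic and vanishes on
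$V$, so it pairs $V$ and $W$ perfectly. The form $\im(a\Xi_t)$ vanishes on $V$ and
on $W$, and equals $-2\im(aR_t)$ on $V\times W$. Hence it is non--degenerate. Its
square is positive by continuity.
\end{proof}

\begin{prop}\label{cover}
Suppose that $\phi$ has no zeros in $U$ and that $D$ is smooth over
$U\cap\Sigma_+$. Then $U$ has an admissible cover branched along $U\cap\Sigma_+$,
with $\Gamma$ the preimage of $\Sigma_-$. Over the open set where $D$ is smooth,
$\eta$ is transverse to zero.
\end{prop}

\begin{proof}
Let $Y^\circ\subset Z$ be the set of unit eigenvectors $e_1$ over
$U\setminus\Sigma_+$. It is an unramified double cover. By Corollary \ref{closed},
$\omega=\omega_+$ is an anti--invariant symplectic form on it. It is compatible
with the tautological almost complex structure $I=e_1$. Since $K_I$ is a null line
in $\Lambda\otimes\C$, the restriction of $\phi$ to $K_I$ is a section $\eta$ of
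$K_I^{-2}$. Its value on the generator $e_2\pm ie_3$ is $\lambda_2-\lambda_3$. So
its zero set $\Gamma$ is the preimage of $\Sigma_-$. Off $\Gamma$ it is a section
attached by Remark \ref{planes} to $\Pi=\langle e_1,e_2\rangle$.

\emph{Extension over $\Sigma_+$.}
Let $p\in U\cap\Sigma_+$. Then $x=e_3$ is a double point of $D\cap F_p$. The map
$\alpha e_1+\beta e_3\mapsto e_1$ identifies a neighbourhood of $x$ in $D$, minus
the ramification locus, with $Y^\circ$ near $p$. By Lemma \ref{double} this
completes $Y^\circ$ to a branched double cover $Y$. Using $\sigma(x)$ instead of
$x$ only replaces $\xi$ by $-\bar\xi$. As $\tau$ changes the sign of $e_1$,
formula \eqref{res} gives
\begin{equation}\label{xi}
\Xi_0=\frac{e_1\times e_3}{\alpha\beta\mu}+i\,\omega_+ .
\end{equation}
By Lemma \ref{local}, $\omega$ extends to a symplectic form on $Y$ and $\Pi$ to a
positive plane field on $Y\setminus\Gamma$. We keep $I$ and $\eta$ near $\Gamma$,
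and define them elsewhere by Remark \ref{planes}.

\emph{Positivity of $\Gamma$.}
Near a point $x$ of $\Gamma\subset Y^\circ$, choose a local frame $\theta_0=u+iv$
of $K_I$ with $u,v$ orthonormal. Parametrize the fibres by
$\theta=\theta_0+2\zeta e_1-\zeta^2\bar\theta_0$, so that $Y^\circ=\{\zeta=0\}$.
Writing $\eta$ for $\phi(\theta_0,\theta_0)$, we find
\begin{equation}\label{quartic}
\phi(\theta,\theta)=\eta+6\lambda_1\zeta^2+\bar\eta\,\zeta^4 .
\end{equation}
The left side is a holomorphic equation $f$ of $D$ times a smooth function without
zeros. If $D$ is smooth at $x$, then $d\eta$ is therefore a non--zero
$(1,0)$--form for $I$. So $\Gamma$ is a smooth $I$--holomorphic curve near $x$,
and the winding number is $1$.

It remains to treat a general point $x\in\Gamma$ of a curve $C$ of singular
points. Here $C\subset\Gamma$ near $x$, by Lemma \ref{residue}. The twistor line
meets $D$ with multiplicity exactly two at $x$, and $D$ is reduced. So there are
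holomorphic coordinates in which
\[
f=z_3^2-z_2^m,\qquad m\ge2,\qquad C=\{z_2=z_3=0\},
\]
and $\partial_\zeta$ is not in the tangent cone. Put $a=\partial_\zeta z_3$ and
$b=\partial_\zeta z_2$. If $m\geq3$, then $a(x)\ne0$. If $m=2$, a linear change
preserving $f$ gives $a(x)\ne0$ and $b(x)=0$. By \eqref{quartic} we have
$\partial_\zeta f=O(|f|)$ on $Y^\circ$, that is,
\[
2az_3-mbz_2^{m-1}=O(|z_3|^2+|z_2|^m).
\]
In both cases it follows that $z_3^2=o(|z_2|^m)$ on $Y^\circ$ as we approach $x$.
Hence $T_xY^\circ=\{dz_3=0\}$, and $(z_1,z_2)$ are coordinates on $Y^\circ$ which
are $I$--linear at $x$. Moreover $f=-z_2^m(1+o(1))$ on $Y^\circ$. So $\Gamma=C$
near $x$, it is $I$--holomorphic, and the winding number is $m>0$.

The points of $\Gamma$ not covered by these two cases form a discrete set, and
$\Gamma$ is real analytic.
\end{proof}

\section{The singular case}\label{singular}

Throughout this section $D$ is one--sided. We call $p\in\Sigma_+$
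\emph{exceptional} if $F_p\subset D$ or if $F_p$ contains a singular point of $D$.
By Lemma \ref{lines} and compactness, there are finitely many exceptional points.
Proposition \ref{cover} gives an admissible cover $Y_0$ of their complement. We
shall smooth $D$ near each exceptional point and patch the resulting covers. No
global deformation of $Z$ is needed.

Let $B$ be a small closed ball around an exceptional point $p$, in real analytic
coordinates. Let $A\subset B$ be the complement of the open ball of half the
radius. Over $B\setminus\{p\}$ the surface $D$ is smooth and $\phi$ has no zeros.
Covers of $A$ or $B$ are understood to be defined over a neighbourhood.

\begin{lemma}\label{shell}
For every sufficiently small $B$ we have $H^2(Y_0|_A,\R)=0$.
\end{lemma}

\begin{proof}
The fibre of $\tilde D$ over $p$ is a disjoint union of negative definite trees of
smooth rational curves. If $F_p\subset D$ this is Lemma \ref{lines}. Otherwise the
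fibre is the exceptional set of two rational double points. Since $\pi$ is real
analytic, $\tilde D|_B$ is a regular neighbourhood of this fibre, and $D|_A$ is a
collar of its boundary. Each boundary component is a rational homology sphere.
Finally, $Y_0|_A$ is the quotient of $D|_A$ by the involution
$\alpha e_1+\beta e_3\mapsto\alpha e_1-\beta e_3$, so its real cohomology injects
into that of $D|_A$.
\end{proof}

\begin{lemma}\label{patch}
Let $Y_\varepsilon$ be admissible covers of $A$ which depend smoothly on
$\varepsilon$ near $0\in\R^k$ and equal $Y_0|_A$ for $\varepsilon=0$. Suppose that
there are arbitrarily small $\varepsilon$ for which $Y_\varepsilon$ extends to an
admissible cover of $B$. Then $Y_0$ can be changed inside $B$ so that it extends
admissibly over $B$.
\end{lemma}

\begin{proof}
Lift each $\partial/\partial\varepsilon_j$ to a vector field $v$ in the variables
$(y,\varepsilon)$ such that, near $A$, every local equation $\xi^2=\delta$
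satisfies $v(\delta)=2b\delta$ with $b$ smooth. Such lifts exist locally and can
be combined by a partition of unity. They lift smoothly to the covers, by
$v(\xi)=b\xi$. Cut off their $y$--components outside a neighbourhood of $A$ and
integrate along rays in $\R^k$. We obtain diffeomorphisms of a neighbourhood of
$B$, close to the identity. After pulling back by them, we may assume that
$Y_\varepsilon|_A=Y_0|_A$ as branched covers.

By Lemma \ref{shell}, $\omega_\varepsilon-\omega_0=d\gamma_\varepsilon$ over $A$,
where $\gamma_\varepsilon\to0$ in $C^\infty$. By averaging we can take
$\gamma_\varepsilon$ anti--invariant. Let $\chi$ be a function on $A$ equal to $1$
near the inner and to $0$ near the outer boundary. For small $\varepsilon$, the
form $\omega_0+d(\chi\gamma_\varepsilon)$ is symplectic and anti--invariant, and
it joins $\omega_\varepsilon$ to $\omega_0$.

In the same way we join $(I_\varepsilon,\eta_\varepsilon)$ to $(I_0,\eta_0)$ by a
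compatible pair which is $C^1$--close to $(I_0,\eta_0)$. Over $A$ the section
$\eta_0$ is transverse to zero, with symplectic zero set and winding number $1$.
These conditions are $C^1$--open, so the new zero set is positive.
\end{proof}

\begin{prop}\label{rdp}
If $F_p\not\subset D$, a family as in Lemma \ref{patch} exists.
\end{prop}

\begin{proof}
The point $x=e_3$ is an isolated critical point of $f$. Choose $B$ disjoint from
$\Sigma_-$ and so small that Lemma \ref{local} applies over it. For small
$t\neq0$ the surface $D_t$ is smooth, hence a branched double cover of $B$. Equip
it with $\omega_t=\im\Xi_t$ and $\Pi_t=\langle\re\Xi_t,\im\Xi_t\rangle$. By Lemma
\ref{local} and Remark \ref{planes}, this is an admissible cover with
$\Gamma=\emptyset$. Over $A$ it depends smoothly on $t$, and by \eqref{xi} it
equals $Y_0$ for $t=0$.
\end{proof}

\begin{prop}\label{line}
If $F_p\subset D$, a family as in Lemma \ref{patch} exists.
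\end{prop}

\begin{proof}
We deform a neighbourhood of $F_p$, together with $\sigma$ and $\Psi$. Let
$x\in F_p$ be a singular point of $D$ if there is one, and any point otherwise.
Near $x$ write $\Psi=\Omega/f$ and $F_p=\{z_2=z_3=0\}$, with $f$ as in
\eqref{normalform} or $f=z_2$. Let $\gamma=\{|z_1|=r\}\subset F_p$ be a small
circle. Near $\gamma$ the functions $(f,z_1,z_3)$ are coordinates. Replace $z_3$
by the primitive $w$, with respect to $z_3$, of the coefficient of $\Omega$,
chosen to vanish for $z_3=0$. Then near $\gamma$
\[
\Psi=\frac{df}{f}\wedge dz_1\wedge dw,\qquad F_p=\{f=w=0\}.
\]

Cover a neighbourhood of $F_p$ by three pieces: an inner piece around the disc
$|z_1|\le r$, its conjugate, and a real outer piece. We let them overlap only
near $\gamma$ and $\sigma(\gamma)$. For small real $t$ and $b$, put the form
$\Omega/(f-t)$ on the inner piece, and glue this piece to the outer one by
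\[
(f,z_1,w)\longmapsto(f-t,\;z_1,\;w+b/z_1).
\]
This map pulls $\Psi$ back to $\Omega/(f-t)$. Perform the conjugate operation near
$\sigma(x)$. After shrinking, we obtain a smooth family of threefolds with real
structures and real anticanonical divisors $D_{t,b}$.

Choose $B$ small, and then $(t,b)$ small. By Section \ref{prelim}, these
threefolds contain the twistor spaces of a smooth family of conformal structures
near $B$. For $t\ne0$ the surface $D_{t,b}$ is smooth. We claim that, for fixed
$t\neq0$ and all but countably many $b$, it contains none of these real twistor
lines. Proposition \ref{cover} then provides the required covers.

Suppose that $F'\subset D_{t,b}$ is such a line. As it is close to $F_p$, it
crosses the overlap as a graph. This graph is $w=q(z_1)$ in the inner coordinates
and $w=q(z_1)+b/z_1$ in the outer ones. Cut $F'$ along $|z_1|=r$ and along the
conjugate circle. In each piece, join the boundary circle to the reference circle
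$\{|z_1|=r,\ w=0\}$ by the cylinder which is linear in $w$. Use the conjugate
cylinders at the other cut.

We obtain three integral chains, lying in $\{f=t\}$, in its conjugate, and in $D$.
Their boundaries lie on the reference circles. These surfaces, circles and residue
forms do not depend on $b$. So the sum of the integrals of the residue form over
the three chains lies in a countable set which depends only on $t$.

On the other hand, the residue form vanishes on the holomorphic curve $F'$, so
only the cylinders contribute. There the form is $dz_1\wedge dw$. The two
cylinders at the first cut contribute $\pm\oint b\,dz_1/z_1=\pm2\pi ib$. The real
structure conjugates the residue form and reverses the orientation of $F'$. So the
second cut contributes minus the conjugate of this number. The sum is
$\pm4\pi ib$, which proves the claim.
\end{proof}

\section{Conclusions}\label{concl}

As before, $M$ is compact, simply connected, self--dual and of positive type, and
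$n=b_2(M)$.

\begin{thm}\label{sympl}
Suppose that $Z$ contains a reduced real anticanonical divisor which is
one--sided. Then $M$ is the quotient of a rational symplectic four--manifold by an
anti--symplectic involution with fixed points.
\end{thm}

\begin{proof}
Proposition \ref{cover}, Lemma \ref{patch} and Propositions \ref{rdp} and
\ref{line} give an admissible cover $Y$ of $M$. By Lemma \ref{infinite}, both
$\Sigma_+$ and $\Sigma_-$ contain points near which they are surfaces. We choose
the balls $B$ so small that they miss one such point of each. Then $\tau$ has
fixed points, $Y$ is connected, and $\Gamma$ has a non--empty two--dimensional
part.

Let $\Gamma_j$ be the components of this part, oriented by $\omega$, and let
$m_j>0$ be the winding numbers of $\eta$. Since $\Gamma$ is real analytic near the
finitely many remaining points, $\sum m_j\Gamma_j$ is a cycle of finite area. It
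is dual to $c_1(K_I^{-2})$, so
\[
2\,c_1(Y)\cdot[\omega]=\sum_j m_j\int_{\Gamma_j}\omega>0 .
\]
By Theorem \ref{LOO}, $Y$ is rational or ruled.

Suppose that $Y$ is ruled over a surface of positive genus. Then there are
$a,b\in H^1(Y,\R)$ such that $a\cup b$ is dual to the fibre. This class is
non--zero and has square zero. As $b_+(Y)=1$, we get $a\cup b\cup[\omega]\ne0$.
But $\tau$ acts by $-1$ on $H^1(Y,\R)$, because $b_1(M)=0$, and it acts by $-1$ on
$[\omega]$. So $\tau$ reverses the orientation. This is impossible, since
$\tau^*\omega^2=\omega^2$. Hence $Y$ is rational.
\end{proof}

\begin{thm}\label{main}
$M$ is diffeomorphic to $n\PP$ in each of the following cases:
\begin{enumerate}
\item $|-K_Z|$ has a normal member;
\item $|-K_Z|$ has a real member which contains no real twistor line and whose
components are Moishezon;
\item $Z$ contains a surface of degree two which has at most rational double
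points and contains no real twistor line.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i), the members with finite singular set form a non--empty Zariski open
subset of $|-K_Z|$. The real members are Zariski dense, so there is a real normal
one. In case (iii) we take the sum of the surface and its conjugate. In cases (ii)
and (iii) the divisor is reduced by Lemma \ref{components}. In all cases it is
one--sided by Proposition \ref{onesided}.

By Theorems \ref{sympl} and \ref{KSthm}, $M$ is the quotient of a complex rational
surface by an anti--holomorphic involution with fixed points. Theorem \ref{Finthm}
gives $M\cong n\overline{\PP}$ for the orientation of Section \ref{prelim}. This
is $n\PP$ for the self--dual orientation.
\end{proof}

\begin{cor}\label{K3}
If an irreducible reduced member of $|-K_Z|$ is bimeromorphic to a K3 surface,
then $M$ is diffeomorphic to $n\PP$ and $n\le9$.
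\end{cor}

\begin{proof}
The resolution of this member has a non--zero holomorphic two--form, so its
effective anticanonical divisor $P$ is zero. Thus the member has only rational
double points, and Theorem \ref{main} applies.

This property is Zariski open, so some real member $D$ has it too. Then
$K_{\tilde D}$ is trivial and $h^1(\hol_{\tilde D})=h^1(\hol_D)=0$, so $\tilde D$
is a K3 surface. The involution $\sigma$ acts freely on it and preserves the
orientation. The quotient has $b_1=0$, Euler number $12$ and signature $-8$, hence
$b_-=9$. It maps to $M$ with degree two. So the negative definite space
$H^2(M,\R)$ embeds in its cohomology as a negative definite subspace, and
$n\le9$.
\end{proof}

\begin{rem}\label{open}
Theorem \ref{main} leaves out two kinds of non--normal real anticanonical
divisors: those containing a real twistor line, and those with a component which
is not Moishezon, apart from case (iii). For the second kind, the Hodge argument
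in Proposition \ref{onesided} fails on surfaces of class VII. Such components do
occur: Honda \cite{Hon} found anticanonical divisors consisting of two non--normal
surfaces bimeromorphic to Hopf surfaces.
\end{rem}

\end{document}
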